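# Many-Body Theory of the 2-Dimensional Quantum Vortex Gas: Kosterlitz–Thouless Phase up to the Zeta-Function Pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the neutral gas of quantized vortices with noncommuting coordinates, keeping the interactions among all vortices. In the one-pair theory of Ono and Kuratsuji, a pole of a generalized zeta function marks a temperature $T_c$. We prove that at every temperature below $T_c$ and at small fugacity $z$, the full gas is in the Kosterlitz–Thouless phase. Its dielectric function lies between $1$ and $1+Cz$, uniformly in the volume and the wave number, and fractional test vortices are logarithmically confined. The result holds for Boltzmann, Bose and Fermi statistics.

## Introduction

Vortices govern much of the thermodynamics of two-dimensional superfluids. Their motion is determined by the Magnus force rather than by inertia, so the two coordinates of a quantized vortex do not commute [1,2]. At low temperature vortices of opposite sign are expected to be bound in pairs, which dissociate at the Kosterlitz–Thouless (KT) transition [3].

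Ono and Kuratsuji [4] combined these two features. They quantized one pair with energy $\frac14\mu^2\rho_0\log R^2$ and obtained its partition function as a Hurwitz zeta function of
$$s=\tfrac14\beta\mu^2\rho_0 .$$
The mean square size of the pair has a pole at $s=2$, which they identified with the KT temperature $T_c=\mu^2\rho_0/8k_B$. They left open the effect of the other pairs.

For classical vortices this many-body question has been answered. Fröhlich and Spencer [5] proved the existence of the KT phase on a lattice. Marchetti and Klein [6] and Dimock and Hurd [7] reached the whole range $s>2$ at small fugacity, and Falco [8] treated the transition line. Recent work concerns the multipole expansion of the continuum gas [9] and sharp correlation asymptotics in the Villain model [10]. For Schrödinger particles, Fröhlich and Park [11] obtained a sine-Gordon representation and thermodynamic limits. We know of no earlier proof of a KT phase for quantized vortices.

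The classical proofs use an interaction that is local in the sine-Gordon field. A quantized vortex is transported by that field, at a speed which has no upper bound. The interaction is therefore nonlocal, and its range depends on the field.

In this paper we overcome this difficulty and prove the KT phase for all $T<T_c$. We first bound the propagation of a vortex through the interacting gas. We then write the gas as a Gaussian field carrying sparse positive weights, and remove these weights scale by scale. We borrow the positivity of the sine-Gordon measure from [11] and the idea of positive multiscale expansions from [5,6]. The decomposition according to range follows Kalikow [12], the exponential conjugation follows Combes and Thomas [13], and the counting across scales is modelled on von Dreifus and Klein [14].

## Basic Formulation

Choose the unit of length so that the commutator of the two coordinates of a vortex has modulus one. Let $\Lambda$ be a square torus of side $L$, with $L^2/2\pi$ a positive integer. We write $d(x,y)$ for the distance, $D(x,r)$ for a closed disk, and $\langle x-y\rangle=1+d(x,y)$.

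The states of a vortex form the lowest Landau level $\mathcal H\subset L^2(\Lambda)$, of dimension $L^2/2\pi$. Those of an antivortex form the complex conjugate space. The kernel of the projection $P$ onto $\mathcal H$ is a periodized Gaussian, and the proof uses only
$$|P(x,y)|\le Ce^{-5d(x,y)}. \tag{1}$$
We put $|x\rangle=P(\cdot,x)$ and $O(y,x)=\langle y|O|x\rangle$.

The vortex core is a smooth radial function $\chi\ge0$ with integral one, supported in a disk of any fixed radius $a>0$. A real potential $f$ acts on a vortex as $\hat f=P(\chi*f)P$. Let $Q(f)$ be the sum of $\hat f$ over the vortices, minus the sum of its complex conjugate over the antivortices.

Let $e_n$ be a real trigonometric basis of the mean-zero functions, orthonormal for
$$\|f\|^2=\frac1{4\pi s}\int_\Lambda|\nabla f|^2 .$$
Then $\sum_ne_n(x)e_n(y)$ is the periodic version of $-2s\log|x-y|$. The quantized Kirchhoff Hamiltonian, including self-energies, is
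$$\beta H=\tfrac12\sum_nQ(e_n)^2 . \tag{2}$$
We define
$$Z(g)=\sum_{N\ge0}z^{2N}\,{\rm Tr}_N\,e^{-\beta H+iQ(g)},\qquad Z=Z(0).$$
Here ${\rm Tr}_N$ runs over $N$ vortices and $N$ antivortices. For Bose or Fermi statistics each species is symmetrized or antisymmetrized. For Boltzmann statistics the full trace is divided by $N!^2$.

The static dielectric function is given by linear response:
$$\frac1{\epsilon(p)}=1+\frac1{\|g\|^2}\frac{d^2}{dt^2}\log Z(tg)\Big|_{t=0},\qquad g(x)=\cos(p\cdot x), \tag{3}$$
where $0\ne p\in(2\pi/L)\mathbb Z^2$. In a screening plasma $1/\epsilon(p)$ tends to zero at long wavelengths.

We also consider fixed test vortices of strengths $q$ and $-q$ at $x$ and $y$. Their partition function $Z_q(x,y)$ is obtained by adding $q[\chi*e_n(x)-\chi*e_n(y)]$ to $Q(e_n)$ in (2).

**Theorem.** *Let $s>2$, that is, $T<T_c$. There are positive constants $z_0,c,C$, depending only on $s$ and $\chi$, with the following property. For each of the three statistics, all $0<z\le z_0$ and all $L$,*
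$$1\le\epsilon(p)\le1+Cz\qquad\text{for every }p, \tag{4}$$
*and, for all $x,y$ and real $q$, with $q_*={\rm dist}(q,\mathbb Z)$,*
$$Z_q(x,y)/Z\le C\langle x-y\rangle^{-cq_*^2}. \tag{5}$$

Below, $C$ denotes constants that depend only on $s$ and $\chi$, and we assume $z\le1/2$.

## Quantized Spectrum of a Vortex Pair

We first relate the condition $s>2$ to the one-pair theory. In the plane, $Pe^{ip\cdot x}P=e^{-p^2/4}e^{ip\cdot X}$, where $X$ is the position operator of the vortex. For opposite charges the two commutators cancel, so the components of the separation $R$ commute, as noted in [2]. For $N=1$, the Hamiltonian (2) becomes
$$\beta E(R)=2s\int_0^\infty|\tilde\chi(p)|^2e^{-p^2/2}\big(1-J_0(p|R|)\big)\frac{dp}p=2s\log|R|+O(1)$$
as $|R|\to\infty$, where $\tilde\chi$ is the Fourier transform of $\chi$.

The spectrum of a neutral pair is thus continuous, unlike the Bohr–Sommerfeld spectrum used in [4]. The thresholds found there are nevertheless unchanged, because $\int|R|^{2m}e^{-\beta E(R)}d^2R$ is finite exactly when $s>m+1$. The theorem therefore covers the entire range in which an isolated pair has a finite mean square size.

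## Partition Function of the Interacting Vortex Gas

Let $b_n(t)$, $0\le t\le1$, be independent Brownian motions, and let $c_0$ be independent and uniform on $[0,2\pi)$. Put $\Phi_t=tc_0+\sum_nb_n(t)e_n$. The Stratonovich equation
$$dU_t=i\,d\hat\Phi_t\circ U_t,\qquad U_0=1,$$
defines a unitary matrix on $\mathcal H$. We write $U=U_1$, $\Phi=\Phi_1$ and $\varphi=\chi*\Phi$, and call $\Phi$ the static field. It is independent of the bridge $\Phi_t-t\Phi$.

We regard $U_t$ as a function of these two objects. Once the bridge evolution is given, the static part enters through an ordinary differential equation in the interaction picture. Hence $U_t(\varphi)$ is defined for all smooth $\varphi$ simultaneously.

For Hermitian matrices $A_n$, the mean of the evolution driven by $i\sum A_n\,db_n$ is $\exp(-\frac12\sum A_n^2)$. Averaging over $c_0$ enforces neutrality. The two species give complex conjugate factors, so
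$$Z(g)={\rm E}\,e^{V(\Phi+g)},\qquad V=2\,{\rm Re}\sum_{m\ge1}c_mz^m\,{\rm Tr}\,U^m. \tag{6}$$
Here $c_m=\delta_{m1}$, $1/m$ or $(-1)^{m-1}/m$ for Boltzmann, Bose or Fermi statistics respectively.

Since $V$ is real, the weight $e^V/Z$ defines a probability measure $\nu$. The Cameron–Martin formula gives
$$Z(g)/Z=e^{-\|g\|^2/2}\,{\rm E}_\nu e^{\langle\Phi,g\rangle}.$$
Thus $Z(g)$ is positive. It is even, since $Z(-g)=\overline{Z(g)}$, and it is at most $Z$, since $|{\rm Tr}\,e^{-A+iB}|\le{\rm Tr}\,e^{-A}$ for Hermitian $A,B$. Consequently
$${\rm E}_\nu e^{\langle\Phi,g\rangle}\le e^{\|g\|^2/2},\qquad \frac1{\epsilon(p)}=\frac{{\rm E}_\nu\langle\Phi,g\rangle^2}{\|g\|^2}\le1. \tag{7}$$
Similarly,
$$Z_q(x,y)/Z={\rm E}_\nu\,e^{iq\varphi(x)-iq\varphi(y)}. \tag{8}$$

## Propagation of a Vortex through the Gas

We need joint bounds, in the interacting measure, on how far several vortices travel.

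**Lemma 1.** *Take finitely many $x_j,y_j\in\Lambda$ and $t_j\in[0,1]$. Let $\omega_j$ be positive functions with $\sum_j\omega_j\le1$ and $|\nabla\log\omega_j|\le1/2$. Then*
$${\rm E}_\nu\prod_j|U_{t_j}(y_j,x_j)|^2\le\prod_jCe^{-4d(x_j,y_j)}\Big(\int e^{-d(u,x_j)+C/\omega_j(u)}du\Big)^2 .$$

*Proof.* Represent each factor by two test particles, one evolving with $U$ and one with its complex conjugate. The variable $c_0$ cancels between them, and we drop it from their evolution. The two are treated identically.

*Conjugation.* For a particle with data $x,y,t$, and for $0\le\tau\le1$, define
$$W_\tau=e^{(3-\tau)d(\cdot,x)},\qquad S_\tau=(PW_\tau^2P)^{1/2}\ \text{on }\mathcal H,\qquad I_\tau=W_\tau S_\tau^{-1}.$$
The map $I_\tau$ is an isometry from $\mathcal H$ into $L^2$. By (1),
$$|W_\tau(u)f(u)|\le C\|W_\tau f\|_2\qquad(f\in\mathcal H). \tag{9}$$
Put $Y_\tau=S_\tau U_{\min(\tau,t)}S_0^{-1}$. Then $U_t(y,x)$ is the matrix element of $Y_1$ between $S_1^{-1}|y\rangle$ and $S_0|x\rangle$. By (9) and (1), the norms of these vectors are at most $Ce^{-2d(x,y)}$ and $C$.

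The equation for $Y_\tau$ has drift $\dot SS^{-1}$, whose Hermitian part is $-I^*d(\cdot,x)I$. Until time $t$ its noise coefficients are $iS\hat e_nS^{-1}$. With $\psi=\chi*f$,
$$S\hat fS^{-1}=I^*\psi I+I^*W[P,\psi]W^{-1}I=B(f)+iI^*R(f)I,$$
where $B(f)$ and $R(f)$ are Hermitian. The kernel of $R(f)$ has the form $r(u,u')(\psi(u')-\psi(u))$, with $|r(u,u')|\le Ce^{-2d(u,u')}$.

Now let $j$ index all test particles, so that $\sum_j\omega_j\le2$. Let $B_n$ and $D_n$ be the sums of $B_j(e_n)$ and of $I_j^*R_j(e_n)I_j$ over the particles with $t_j>\tau$.

*The non-Hermitian part.* We claim that
$$\sum_nD_n^2\le C\sum_jI_j^*\omega_j^{-1}I_j . \tag{10}$$
Write $\psi(u')-\psi(u)=\int\nabla f\cdot\gamma_{u,u'}$, where $\gamma_{u,u'}$ is the unit current along a shortest segment, convolved with $\chi$. The condition on $\log\omega_j$ gives
$$\|\omega_j^{-1/2}\gamma_{u,u'}\|_2\le Ce^{d(u,u')}\omega_j(u')^{-1/2}.$$
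For a wave function $F$ of the test particles, at fixed arguments $(u_j)$, we have $\sum_jR_j(f)F=\int\nabla f\cdot\sum_jJ_j$, where
$$J_j=\int r_j(u_j,u')\,F(\dots,u',\dots)\,\gamma_{u_j,u'}\,du'.$$
The Bessel and Cauchy–Schwarz inequalities yield
$$\sum_n\Big|\sum_jR_j(e_n)F\Big|^2\le8\pi s\sum_j\int\frac{|J_j|^2}{\omega_j}\le C\sum_j\Big(\int e^{-d(u_j,u')}\frac{|F(\dots,u',\dots)|}{\omega_j(u')^{1/2}}\,du'\Big)^2 .$$
Integrating over the $u_j$ and using Young's inequality gives $C\sum_j\|\omega_j^{-1/2}F\|_2^2$. Restriction to the range of $\otimes_jI_j$ proves (10).

*The trace bound.* Fix the sector $N$ of the gas. The mean $X_\tau$ of the joint evolution of the gas and the test particles solves $\dot X=-G_\tau X$, where
$$G_\tau=\tfrac12\sum_n\big(Q(e_n)+B_n+iD_n\big)^2-\sum_j\dot S_jS_j^{-1}.$$
By (10), its Hermitian part satisfies
$${\rm Re}\,G_\tau\ge\tfrac12\sum_n\big(Q(e_n)+B_n\big)^2+K_\tau,\qquad K_\tau=\sum_jI_j^*\big(d(\cdot,x_j)-C/\omega_j\big)I_j .$$
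The Trotter formula, Hölder's inequality for traces and the arithmetic–geometric mean inequality give
$${\rm Tr}\,|X_1|\le\int_0^1{\rm Tr}\,e^{-{\rm Re}\,G_\tau}d\tau .$$
For fixed $\tau$, the same argument as for (6) shows that
$$\sum_Nz^{2N}\,{\rm Tr}\,e^{-\frac12\sum(Q(e_n)+B_n)^2-K_\tau}={\rm E}\big[e^V\,{\rm Tr}\,\mathcal V\big].$$
Here $\mathcal V$ acts on the test particles and is driven by $i\sum B_n\,db_n-K_\tau\,dt$. Hölder's inequality gives $|{\rm Tr}\,\mathcal V|\le{\rm Tr}\,e^{-K_\tau}$ for every realization. Since $e^V>0$, the sum is at most $Z\,{\rm Tr}\,e^{-K_\tau}$.

This last trace factorizes over the test particles. For a real function $v$, Jensen's inequality and (9) give
$${\rm Tr}\,e^{-I^*vI}\le{\rm Tr}\,I^*e^{-v}I\le C\int e^{-v}.$$
Taking the matrix elements described above completes the proof. ∎

Define
$$\rho_x(y)=\sum_{j\ge0}2^{-j}\int_0^1|(U_tU^j)(y,x)|^2dt,$$
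$$M_x=1+\int\langle y-x\rangle^{15}\rho_x(y)\,dy+\int\langle y-x\rangle^{-3}|\nabla\varphi(y)|^2dy .$$
Call a finite family of points $x_i$ *sparse* if $\sum_i\langle u-x_i\rangle^{-1/2}\le2$ for all $u$.

**Lemma 2.** *For a sparse family of $N$ points, ${\rm E}_\nu\prod_iM_{x_i}\le C^N$.*

*Proof.* Expand the product and apply the Cauchy–Schwarz inequality. It then suffices to treat the two integrals separately, for families with $\sum_i\langle u-x_i\rangle^{-1/2}\le4$.

For the first integral, write $(U_tU^j)(y,x)$ as an integral over chains $x=u_0,u_1,\dots,u_m=y$, with $m=j+1$. Let $\ell$ be the length of a chain. By Cauchy–Schwarz,
$$|(U_tU^j)(y,x)|^2\le C^m\int e^{\ell}\prod_{l=1}^m|U_{t_l}(u_l,u_{l-1})|^2\,du_1\cdots du_{m-1},$$
where $t_m=t$ and the other times equal $1$.

Apply Lemma 1 to all chains together, giving each step of the $i$-th chain the function $\omega(u)=\langle u-x_i\rangle^{-1/2}/4m_i$. The integrals in Lemma 1 contribute, for one chain, at most
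$$\exp\big(Cm^2(1+\ell)^{1/2}+Cm^3\big)\le e^{\ell+Cm^4}.$$
Together with $e^{\ell}e^{-4\ell}$ this leaves $e^{-2\ell+Cm^4}$. Integration over the chains gives
$${\rm E}_\nu\prod_i|(U_{t_i}U^{j_i})(y_i,x_i)|^2\le\prod_ie^{C(j_i+1)^4-d(x_i,y_i)}.$$
We use this for the terms with $j_i<d(x_i,y_i)^{1/5}$. For the other terms we use $|(U_tU^j)(y,x)|\le C$, which follows from unitarity. Hence
$${\rm E}_\nu\prod_i\rho_{x_i}(y_i)\le\prod_iC\,2^{-d(x_i,y_i)^{1/5}},$$
which is integrable against the polynomial weights.

For the second integral put $\lambda_i=\langle y_i-x_i\rangle^{-1/4}$ and use $t^2\le\lambda_i^{-2}(e^{\lambda_it}+e^{-\lambda_it})$. For any choice of signs and coordinate directions, the Gaussian variance of $\sum_i\pm\lambda_i\partial\varphi(y_i)$ is at most
$$4\pi s\int\Big(\sum_i\lambda_i\chi(u-y_i)\Big)^2du\le C\sum_i\lambda_i^2\int\chi(u-y_i)^2\langle u-x_i\rangle^{1/2}du\le CN .$$
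By (7), ${\rm E}_\nu\prod_i|\nabla\varphi(y_i)|^2\le\prod_iC\langle y_i-x_i\rangle^{1/2}$. This is integrable against the weights $\langle y_i-x_i\rangle^{-3}$. ∎

## Representation by a Dilute Gas of Defects

Choose $0<\theta\le1$ and $s'$ with $2+\theta<s'<s$. Put
$$\alpha=\theta/6,\qquad r_{k+1}=r_k^{1+\alpha}.$$
We fix a small $\delta>0$ with $s(1+\delta)^{-5}>s'$, then take $r_0$ large, and finally take $z$ small.

Define
$$w_x=C_0+2\,{\rm Re}\sum_mc_mz^{m-1}U^m(x,x)+\int\langle y-x\rangle^{-8}|\nabla\varphi(y)|^2dy,$$
with a constant $C_0$ large enough that $w_x\ge0$. With $\kappa=\int\langle y-x\rangle^{-8}dy$,
$$e^V={\rm const}\cdot e^{-z\kappa\int|\nabla\varphi|^2}\,e^{z\int w_xdx}.$$
We absorb the quadratic factor into the Gaussian law of $\Phi$. The resulting expectation ${\rm E}_*$ has Cameron–Martin norm
$$\|h\|_*^2=\|h\|^2+2z\kappa\int|\nabla\chi*h|^2\le(1+Cz)\|h\|^2 .$$
The constant mode remains uniform modulo $2\pi$.

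Keep the bridge fixed and define
$$m_{x,k}(\varphi)=\inf\{w_x(\varphi+\psi):\ \psi\text{ smooth},\ \psi=0\text{ on }D(x,r_k/2)\}.$$
These nonnegative functions increase with $k$ and eventually equal $w_x$. Hence
$$w_x=\sum_kw_{x,k},\qquad w_{x,0}=m_{x,0},\qquad w_{x,k}=m_{x,k}-m_{x,k-1}\ge0 .$$

We claim that
$$w_{x,k}\le Cr_k^{-4}M_x. \tag{11}$$
For $k=0$ this follows from $w_x\le CM_x$. Now let $\psi$ vanish on $D(x,r/2)$, with $r\ge2$. Duhamel's formula and unitarity give
$$|U(\varphi+\psi)^m(x,x)-U(\varphi)^m(x,x)|\le C\sum_{j<m}\int_0^1\big\|\psi\,U_tU^j|x\rangle\big\|_2\,dt,$$
with the right side evaluated at $\varphi$. The middle term of $w_x$ therefore changes by at most $C(\int\psi^2\rho_x)^{1/2}$.

Put $A=\int\langle y-x\rangle^{-8}|\nabla\psi|^2$. Hardy's inequality along rays from $x$ gives $\int\langle y-x\rangle^{-10}\psi^2\le CA$. The reproducing property of $P$ and (1) give $\rho_x(y)\le C\langle y-x\rangle^{-15}M_x$. Thus $\int\psi^2\rho_x\le Cr^{-5}M_xA$.

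Outside the disk we use $|\nabla\varphi+\nabla\psi|^2-|\nabla\varphi|^2\ge\frac12|\nabla\psi|^2-2|\nabla\varphi|^2$. Altogether,
$$w_x(\varphi)-w_x(\varphi+\psi)\le C(r^{-5}M_xA)^{1/2}-\tfrac12A+Cr^{-5}M_x\le Cr^{-5}M_x .$$
Taking $r=r_{k-1}$ proves (11), since $r_{k-1}^5\ge r_k^4$.

We now expand
$$e^{z\int w_xdx}=\sum_N\frac{z^N}{N!}\int\sum_{k_1,\dots,k_N}\prod_iw_{x_i,k_i}\,dx_i .$$
Each pair $(x_i,k_i)$ is called a *defect*, with center $x_i$ and level $k_i$. All terms are nonnegative. Given the fields, the defects form a Poisson process of intensity $zw_{x,k}$. By (11) and Lemma 2, their joint density at a sparse family of centers is
$${\rm E}_\nu\prod_izw_{x_i,k_i}\le\prod_iCzr_{k_i}^{-4}. \tag{12}$$

## Elimination of the Defects

A *weight* is a nonnegative function of $\Phi$ that is unchanged by $\Phi\to\Phi+2\pi$. It *has disk* $D$ if it is unchanged by adding any Lipschitz function that vanishes on $D$. It is *neutral* if it is also unchanged by adding any constant. For $r_0\ge2a$, the weight $w_{x,k}$ has disk $D(x,r_k)$.

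At stage $k$ the integrand will be a product of three kinds of weights:

- *active* weights, with disks of radius $r_k$;
- the original defects of levels $j>k$;
- neutral weights produced at earlier stages.

At stage $0$ the active weights are the defects of level $0$. We carry out stage $k$ only if $100r_{k+1}\le L$.

**Groups.** An active center $x$ is *isolated* if both of the following hold:

- every active center within $10r_{k+1}$ of $x$ is within $100r_k$ of $x$;
- no defect of level $j>k$ lies within $r_j+10r_{k+1}$ of $x$.

By a fixed rule, choose a maximal set of isolated centers at mutual distances greater than $100r_k$. These distances then exceed $10r_{k+1}$. The *group* of a chosen center $x$ consists of the active weights centered within $100r_k$ of it. Their product $w$ has disk $D(x,101r_k)$.

**Collapsing the neutral disks.** Define a map $\Psi_k$ of $\Lambda$ as follows. In the disk $D(x,r_{k+1})$ around each group center it is the radial map
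$$t\mapsto r_{k+1}\frac{(t-202r_k)_+}{r_{k+1}-202r_k}.$$
Elsewhere it is the identity. Put $\Theta_k=\Psi_{k-1}\circ\cdots\circ\Psi_0$. For large $r_0$,
$${\rm Lip}\,\Theta_k\le\prod_j(1-202r_j^{-\alpha})^{-1}\le1+\delta,\qquad d(\Theta_ky,y)\le202\sum_{j<k}r_j\le\delta r_k .$$
The map $\Theta_k$ is constant on the disk $D(x,101r_j)$ of every group of stage $j<k$. These will be the disks of the neutral weights. Adding a function of the form $f\circ\Theta_k$ to $\Phi$ therefore leaves all neutral weights unchanged.

**Averaging over one mode.** For a group with center $x$, put $b=202r_k$ and $b'=r_{k+1}/2$. Let $h_0$ equal $1$ on $D(x,b)$, vanish outside $D(x,b')$, and equal $\log(b'/d(\cdot,x))/\log(b'/b)$ in between. Set
$$h=h_0\circ\Theta_k,\qquad\sigma^2=\|h\|_*^{-2},\qquad\xi(\Phi)=\sigma^2\langle\Phi,h\rangle_* .$$
Then $h=1$ on the disk of $w$, and adding a multiple of $h$ leaves all weights outside the group unchanged.

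The gradient of $h$ is supported in $b/2\le d(\cdot,x)\le2b'$, where
$$|\nabla h(y)|\le\frac{(1+\delta)^2}{d(x,y)\log(b'/b)} .$$
For large $r_0$ and small $z$ this gives $\sigma^2\ge2s(1+\delta)^{-5}\log(b'/b)$. Hence
$$e^{-\sigma^2/2}\le\eta_k/12,\qquad\eta_k:=r_k^{-\alpha s'}. \tag{13}$$
The capacity of an annulus gives the opposite bound $\sigma^2\le C\log(b'/b)$. Since $\int|\nabla h|\le Cb'/\log(b'/b)$, we also have
$$|\xi(g)|\le Cr_{k+1}\,{\rm Lip}\,g . \tag{14}$$

Let $t$ be an independent centered Gaussian of variance $\sigma^2$. The substitution $\Phi\to\Phi+(t-\xi(\Phi))h$ preserves ${\rm E}_*$. We may therefore replace $w$ by
$$\tilde w(\Phi)={\rm E}_t\,w\big(\Phi+t-\xi(\Phi)\big)$$
without changing the expectation of the product of all weights. The weight $\tilde w$ has disk $D(x,r_{k+1})$. Different groups can be averaged one after another.

Let $\bar w(\Phi)=\frac1{2\pi}\int_0^{2\pi}w(\Phi+u)\,du$. This is a neutral weight with disk $D(x,101r_k)$. The density of $t$ modulo $2\pi$ is $\frac1{2\pi}\sum_me^{-m^2\sigma^2/2}e^{imt}$. As $w\ge0$, (13) implies $|\tilde w-\bar w|\le\frac14\eta_k\bar w$ for every field. Thus
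$$\tilde w=(1-\tfrac14\eta_k)\bar w+w',\qquad0\le w'\le\eta_k\tilde w . \tag{15}$$

We expand the product of (15) over the groups. A group either becomes neutral or *survives* as the active weight $w'$, centered at $x$. Active weights outside the groups remain active, with enlarged disks, and the defects of level $k+1$ become active. This completes stage $k$.

A *history* consists of the bridge, the defects, and the choices made in (15). We give it a mass proportional to ${\rm E}_*$ of its product of weights. Each stage divides this mass among the continuations, so we obtain a probability law on histories. By (15), given the history before stage $k$, any $m$ specified groups all survive with probability at most $\eta_k^m$.

**Counting the survivors.** Define a *$k$-witness* and its root recursively. A $0$-witness is a defect of level $0$, rooted at its center. A $(k+1)$-witness is one of the following:

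(a) a defect of level $k+1$, rooted at its center;

(b) a $k$-witness with root $y$ such that a stage-$k$ group centered within $13r_k$ of $y$ survives, the root remaining $y$;

(c) two $k$-witnesses with roots $y,y'$ satisfying $74r_k<d(y,y')\le11r_{k+1}$, rooted at $y$.

Call a point *$k$-exposed* if it is within $r_j+12r_k$ of a defect of some level $j>k$.

**Lemma 3.** *Every center active at stage $k$ is $k$-exposed or lies within $13r_k$ of the root of a $k$-witness. Moreover, the expected number of $k$-witnesses per unit area is at most $Czr_k^{-2-\theta}$.*

*Proof.* The first assertion is clear for $k=0$. Let $x$ be active at stage $k+1$. If a defect of level $j>k$ lies within $r_j+12r_{k+1}$ of $x$, then $x$ is $(k+1)$-exposed or case (a) applies.

Otherwise $x$ was active at stage $k$, and no point within $10r_{k+1}$ of it is $k$-exposed. If $x$ is the center of a surviving group, the induction hypothesis gives case (b). If not, $x$ was not isolated. There was then an active center $x'$ with $100r_k<d(x,x')\le10r_{k+1}$, and the witnesses of $x$ and $x'$ give case (c).

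For the second assertion, note that all defects of a $k$-witness lie within $12r_k$ of its root, by induction. The two parts in (c) are therefore more than $50r_k$ apart. This has two consequences.

First, the survivals required by one witness at a given stage concern distinct groups. Successive conditioning bounds their joint probability by the product of the corresponding factors $\eta_k$.

Second, a disk of radius $r_k$ contains at most $2^k$ defects of any witness. Its defects are thus sparse, because $1+\sum_k2^{k+1}r_k^{-1/2}\le2$ for large $r_0$. Hence (12) applies.

Summing over shapes and positions, the density of $k$-witnesses is at most $n_k$, where $n_0=Czr_0^{-4}$ and
$$n_{k+1}=Czr_{k+1}^{-4}+\eta_kn_k+121\pi r_{k+1}^2n_k^2 .$$
We show by induction that $n_k\le3Czr_k^{-2-\theta}$. Each of the three terms is at most $Czr_{k+1}^{-2-\theta}$. For the first this follows from $\theta\le1$. For the second it follows from $s'>2+\theta$ and large $r_0$. For the third it follows from $\alpha(4+\theta)<\theta$ and small $z$. ∎

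The second term of this recursion is the only place where $T<T_c$ is needed.

Let $\mathcal E_k(u)$ be the event that a $k$-witness is rooted within $200r_{k+1}$ of $u$, or that a defect of level $j>k$ lies within $r_j+200r_{k+1}$ of $u$. Lemma 3 and (12) give
$${\rm Prob}\,\mathcal E_k(u)\le Czr_k^{2\alpha-\theta}+Cz\sum_{j>k}r_j^{-2}\le Czr_k^{-\theta/2}. \tag{16}$$

## Dielectric Function and Test Vortices

**Proof of (4).** Let $Z_*(g)$ be the average, over the bridge and under ${\rm E}_*$, of $\exp(z\int w_x(\Phi+g)\,dx)$. Then
$$Z_*(g)/Z_*(0)=e^{-\|g\|_*^2/2}\,{\rm E}_\nu e^{\langle\Phi,g\rangle_*}. \tag{17}$$

We carry the shift $g$ through the expansion. If $G$ is the product of the weights outside a group, the averaging step gives
$${\rm E}_*\big[(wG)(\Phi+g)\big]={\rm E}_*\big[\tilde w(\Phi+g+\xi(g))\,G(\Phi+g)\big].$$
Let $h^+$ be the composition with $\Theta_k$ of the radial function that equals $1$ on $D(x,2r_{k+1})$ and decreases linearly to $0$ at radius $3r_{k+1}$. It equals $1$ on the disk of $\tilde w$ and leaves $G$ unchanged. The right side is therefore
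$${\rm E}_*\big[(\tilde wG)(\Phi+g+\xi(g)h^+)\big].$$

Thus the same expansion holds for the shifted system. The shift evolves linearly, according to
$$g_0=g,\qquad g_{k+1}=g_k+\sum_{\rm groups}\xi(g_k)h^+ .$$
The functions $h^+$ have disjoint supports, within $4r_{k+1}$ of the group centers, and ${\rm Lip}\,h^+\le2/r_{k+1}$. By (14), ${\rm Lip}\,g_k\le C^k\,{\rm Lip}\,g$.

Stop at the first index $K$ with $100r_{K+1}>L$, and let $F$ be the final product of weights. If all of them are neutral, put $v=g_K-g_K\circ\Theta_K$. Otherwise put $v=g_K$. In both cases $F(\Phi\pm g_K)=F(\Phi\pm v)$. The Cameron–Martin formula gives
$$\tfrac12\sum_\pm{\rm E}_*F(\Phi\pm g_K)=e^{-\|v\|_*^2/2}\,{\rm E}_*\big[F\cosh\langle\Phi,v\rangle_*\big]\ge\big(1-\tfrac12\|v\|_*^2\big)\,{\rm E}_*F. \tag{18}$$

We estimate $\nabla v$ at a point $u$. Suppose first that all final weights are neutral. Let $k$ be the last stage with a group center within $5r_{k+1}$ of $u$. If there is no such stage, $v$ vanishes near $u$. If there is one, later stages do not affect $v$ near $u$, so $|\nabla v(u)|\le C^{k+1}{\rm Lip}\,g$. By Lemma 3, $\mathcal E_k(u)$ then occurs.

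If a non-neutral weight remains, then $\mathcal E_K(u)$ occurs and $|\nabla v|\le C^K{\rm Lip}\,g$. By (16), the mean of $\|v\|_*^2$ over histories is at most
$$CzL^2({\rm Lip}\,g)^2\sum_kC^{2k}r_k^{-\theta/2}\le CzL^2({\rm Lip}\,g)^2 .$$
The sum converges because $r_k$ grows doubly exponentially.

Summing (18) over histories gives
$$\frac{Z_*(g)+Z_*(-g)}{2Z_*(0)}\ge1-CzL^2({\rm Lip}\,g)^2 .$$
Replace $g$ by $tg$ and compare the terms of order $t^2$ using (17). We obtain
$${\rm E}_\nu\langle\Phi,g\rangle_*^2\ge\|g\|_*^2-CzL^2({\rm Lip}\,g)^2 .$$
For $g=\cos(p\cdot x)$ we have $L^2({\rm Lip}\,g)^2=8\pi s\|g\|^2$. Also $\langle\cdot,g\rangle_*=(1+\lambda)\langle\cdot,g\rangle$ with $0\le\lambda\le Cz$. Hence (7) gives $1-Cz\le1/\epsilon(p)\le1$, which proves (4). ∎

**Proof of (5).** Add two *marked* active weights at stage $0$, equal to $1$ and centered at $x$ and $y$. Carry out the stages with $100r_{k+1}\le d(x,y)$. If there are none, (5) follows from $Z_q\le Z$.

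A group containing a marked weight is averaged but not split by (15). It stays active and marked, with weight $\tilde w$. At stage $k$ the marked centers are within $r_k$ of $x$ and $y$, so they never belong to the same group.

Lemma 3 and its proof remain valid if points within $12r_k$ of $x$ or $y$ are also called $k$-exposed, and (b) refers only to unmarked groups. In particular (16) still holds. If the marked center near $x$ is not isolated at stage $k$, the obstruction is either a defect of higher level or an active center more than $99r_k$ from both $x$ and $y$. In either case $\mathcal E_k(x)$ occurs.

To expand (8), perform the same operations starting from $e^{iq\varphi(x)}$ and $e^{-iq\varphi(y)}$ in place of the two marked weights. The unmarked weights are unchanged. Each marked weight $w$ is replaced by a complex function $f$ with the same disk, satisfying
$$|f|\le w,\qquad f(\Phi+2\pi)=e^{\pm2\pi iq}f(\Phi).$$
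Multiplication and averaging preserve these properties. The product of the two complex functions is periodic, so the averaging identity remains valid.

Averaging also reduces $f$. If $\gamma$ is the Gaussian density of variance $\sigma^2$, Poisson summation gives
$$\Big|\sum_n\gamma(t+2\pi n)e^{\pm2\pi iqn}\Big|\le\frac1{2\pi}\sum_me^{-(m+q)^2\sigma^2/2}\le\frac3{2\pi}e^{-q_*^2\sigma^2/2}.$$
By (13), the averaged function satisfies
$$|\tilde f|\le3\eta_k^{q_*^2}\bar w\le6\eta_k^{q_*^2}\tilde w .$$

Let $k$ be the last stage performed. Outside $\mathcal E_k(x)$ the marked center near $x$ is isolated, and this reduction takes place. Summing over histories,
$$Z_q(x,y)/Z\le6r_k^{-\alpha s'q_*^2}+Czr_k^{-\theta/2}.$$
Since $d(x,y)<100r_k^{(1+\alpha)^2}$ and $q_*\le1/2$, this proves (5). ∎

## Summary

We have proved that the dilute quantum vortex gas, with all interactions and exchange effects included, does not screen at any temperature below the pole $s=2$. The logarithmic force is reduced by at most a factor $1+Cz$ at every wavelength, and the free energy of two fractional test vortices grows at least logarithmically with their separation. For each fixed $T<T_c$, correlations between pairs therefore leave the bound phase intact at small fugacity. This answers, on the low-temperature side, the question left open in [4].

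We have not proved screening above $T_c$, nor treated $T=T_c$. The error in (4) is presumably of order $z^2$. The finite size of a vortex enters our model through its core, and the off-diagonal correction to the commutators considered in [4] is not included.
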